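\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\op}{\operatorname}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\End}{\op{End}}
\newcommand{\Ext}{\op{Ext}}
\newcommand{\Pol}{\op{Pol}}
\newcommand{\Sym}{\op{Sym}}
\newcommand{\NH}{\op{NH}}
\newcommand{\Ind}{\op{Ind}}
\newcommand{\Res}{\op{Res}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Wt}{\widetilde{\mathcal{W}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ech}{\check{\mathcal{E}}}
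\newcommand{\fch}{\check{\mathcal{F}}}
\newcommand{\cnk}{\mathcal{C}_{n,k}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\xra}{\xrightarrow}

\begin{document}

\title[Strands algebras and Verma modules]{Higher-dimensional strands algebras and extensions of Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colin, Honda and Tian introduced dgas $R_k$ and $R(n;k)$, together with $q$-graded versions, as candidate models for higher-dimensional Heegaard Floer categories of a disk. We prove their conjecture that $R(n;k)^{\nil}$ is the $A_\infty$-Ext algebra of Verma modules and that their two bimodules are the cones of the dot on the generators of categorified quantum $\mathfrak{sl}_2$. We also show that $R(n;k)$ is quasi-isomorphic to $R(n;k)^{\nil}$ for every value of the Hecke parameter, prove their formality conjecture for $R_k$, and extend their Koszul duality theorem to all commutative rings.
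\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In bordered Heegaard Floer homology a parametrized surface is encoded by its strands algebra \cite{LOT}. Colin, Honda and Tian \cite{CHT} proposed analogs of this algebra for Lefschetz fibrations with annular fibers, as part of a construction of Khovanov type invariants of links in fibered $3$-manifolds. Over a disk there are two families: the local dgas $R_k$, and the dgas $R(n;k)$ attached to a fibration with $n$ critical values. Both depend on a Hecke parameter $\hbar$, and both have $q$-graded degenerations, denoted $R_k^{\nil}$ and $R(n;k)^{\nil}$.

The goal of this paper is to determine all of these dgas up to quasi-isomorphism. In particular we prove Conjectures 1.2.4 and 6.1.12 of \cite{CHT}. Unless stated otherwise, $\kk$ is an arbitrary commutative ring and $\hbar\in\kk$ is arbitrary. Shifts are given by $M[a]\{b\}^i_j=M^{i+a}_{j-b}$, where $i$ is the cohomological degree and $j$ is the $q$-degree.

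\subsection{The local model}

Let $\E$ be the generator of the categorified positive half of quantum $\mathfrak{sl}_2$, so that $\End(\E^{\otimes k})$ is the nilHecke algebra $\NH_k$ \cite{La}. Let $L_\E=(\E\xra{x_1}\E)$. By \cite[Theorem 1.2.1]{CHT}, over a field of characteristic $\neq 2$ there is a quasi-isomorphism $\rho_k:R_k^{\nil}\to\End(L_\E^{\otimes k})$, and $R_k^{\nil}$ is formal. The removal of the hypothesis on the characteristic is announced, without proof, in \cite[Remark 6.2.2]{CHT}. The formality of $R_k$ is the subject of \cite[Conjecture 6.1.12]{CHT}, which predicts that certain explicit cocycles $h_{k,i}$ of degree one anticommute on the chain level.

\begin{thm}\label{thm local}
Over any commutative ring $\kk$ the following hold.
\begin{enumerate}
\item The map $\rho_k:R_k^{\nil}\to\End(L_\E^{\otimes k})$ is a quasi-isomorphism of $q$-graded dgas.
\item In both $R_k$ and $R_k^{\nil}$ we have $h_{k,i}^2=0$ and $h_{k,i}h_{k,j}=-h_{k,j}h_{k,i}$ for $1\le i,j\le k$. The resulting map from the exterior algebra on $h_{k,1},\dots,h_{k,k}$ is a quasi-isomorphism. In particular both dgas are formal.
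\end{enumerate}
\end{thm}

\subsection{The $A_n$-singularity}

The dga $R(n;k)^{\nil}$ has one projective module $P(S)$ for each $k$-element subset $S$ of $\bn=\{1,\dots,n\}$. These generate the bounded derived category $\cnk$ of finitely generated $q$-graded right dg modules. In \cite{CHT} two bimodules $\ech,\fch$ are constructed, and it is shown that $\oplus_kK_0(\cnk)$ is the $n$th tensor power of the fundamental representation of quantum $\mathfrak{sl}_2$, with $\ech,\fch$ acting by $(q-q^{-1})E$ and $(q-q^{-1})F$. We lift both statements from Grothendieck groups to categories.

Let $\W_k$ be Webster's tensor product algebra \cite{W1} for $\mathfrak{sl}_2$, with $n$ red strands labeled $1$ and $k$ black strands. Let $\Delta(S)$ be its standard modules, and $D^b(\W_k)$ the bounded derived category of its finite-dimensional graded modules. The categorical $\mathfrak{sl}_2$ action is given on $\W_k$-modules by
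$$\E=\Ind\{2k-n+1\},\qquad \F=\Res,$$
and $x$ denotes the dot on either functor. (We follow \cite{CHT} in letting $\E$ raise $k$.) Over $\C$, the $\W_k$-modules form a singular block of the category $\OO(\mathfrak{gl}_n)$, the $\Delta(S)$ are the Verma modules, and $\E,\F$ are translation functors. Our main result is the following.

\begin{thm}\label{thm main}
Let $\kk$ be a field of any characteristic and let $0\le k\le n$.
\begin{enumerate}
\item The $q$-graded dga $R(n;k)^{\nil}$ is quasi-isomorphic to $\op{REnd}_{\W_k}(\oplus_S\Delta(S))$. There is an equivalence $\Phi_k:D^b(\W_k)\to\cnk$ with $\Phi_k(\Delta(S))\cong P(S)$.
\item There are isomorphisms of functors
\begin{align*}
\ech\circ\Phi_k&\cong\Phi_{k+1}\circ(\E\{1\}\xra{x}\E\{-1\}),\\
\fch\circ\Phi_k&\cong\Phi_{k-1}\circ(\F\{1\}\xra{x}\F\{-1\}),
\end{align*}
where the two-term complexes lie in degrees $0$ and $1$.
\end{enumerate}
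\end{thm}

Conjecture 1.2.4 of \cite{CHT} is phrased in terms of the regular block $\OO^{k,n-k}$ of the parabolic category $\OO$, which is Koszul dual to the singular block. Passing to it requires a regrading, already for $k=1$. For a $q$-graded dga $B$, let $B^\flat$ be obtained by moving bidegree $(i,j)$ to $(i+j,-j)$; the signs are given in Section \ref{ssec parabolic}. On the parabolic side we use the categorical $\mathfrak{sl}_2$ action, including the dot, that is obtained from the singular side by this duality.

\begin{cor}\label{cor parabolic}
Let $\kk=\C$. Then $(R(n;k)^{\nil})^\flat$ is quasi-isomorphic to the $A_\infty$-Ext algebra of the parabolic Verma modules in $\OO^{k,n-k}$. There is an equivalence from $\cnk$ to the bounded derived category of graded $\OO^{k,n-k}$ which takes the $P(S)$ to the parabolic Verma modules and the shift $\{1\}$ to $[-1]\{-1\}$. It takes $\ech,\fch$ to the complexes of Theorem \ref{thm main}(2), with their shifts converted in the same way.
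\end{cor}

The dga which is expected to appear in Floer theory is $R(n;k)$ rather than its degeneration. We show that nothing is lost in passing from one to the other.

\begin{thm}\label{thm hecke}
For every commutative ring $\kk$ and every $\hbar\in\kk$, the dgas $R(n;k)$ and $R(n;k)^{\nil}$ are connected by quasi-isomorphisms which respect the idempotents $\mathbf 1_S$.
\end{thm}

The proofs rest on one observation. Each of the dgas acts on a cube-shaped resolution, and the composition of this action with the augmentation of the resolution is a \emph{bijection}. Hence no cohomology has to be computed in order to see that the action is a quasi-isomorphism.

\begin{rmk}
The case $k=1$ of \cite[Conjecture 1.2.4]{CHT} is discussed in \cite{CHT}, on the basis of \cite{AGW}. The Ext algebra of parabolic Verma modules and its $A_\infty$-structure were studied for $k\le2$ by Klamt and Stroppel \cite{KS}. Mak and Smith \cite{MS} related $\OO^{k,n-k}$ to a Fukaya-Seidel category, and deduced from Klamt's calculations that the Ext algebra is not formal in general. Eberhardt and Stroppel \cite{ES} described extensions of standard objects by means of open Richardson varieties, with a diagram calculus for Grassmannians.
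\end{rmk}

\begin{rmk}
The action $\rho_k$ is due to \cite{CHT}. Explicit resolutions of standard modules, similar to ours, appear in \cite[Section 7]{W1} and \cite{BKS,LLM}, and products of cones of red-black crossings are used in \cite{ALR}. Proposition \ref{prop KK} adapts an exact sequence of Kang and Kashiwara \cite{KK}. Lemma \ref{lem tau} is a version, with no roots adjoined, of the comparison between completed affine Hecke and quiver Hecke algebras \cite{BK,Ro,MaS}. The use of the Yang-Baxter equation in Section \ref{ssec formal} is modeled on \cite{FK}.
\end{rmk}

\begin{rmk}
Our results are algebraic. We do not identify these dgas with the Floer-theoretic $A_\infty$-algebras of \cite{CHT}, and we do not treat surfaces other than the disk. Thus \cite[Conjecture 8.2.3]{CHT} is not addressed.
\end{rmk}

\section{The local model}

Let $\bk=\{1,\dots,k\}$ and let $\chi_D$ be the indicator function of $D\subset\bk$. We write $\sigma_i\in S_k$ for the simple transpositions, $\ell$ for the length and $<$ for the Bruhat order.

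\subsection{The action on the Koszul complex}

\subsubsection{The dgas}
We treat two cases at once. In the \emph{Hecke case} $\kappa=1$ and $\hbar$ is arbitrary. In the \emph{nil case} $\kappa=\hbar=0$. The dga $\RR_k$ has generators $g_1,\dots,g_{k-1}$ of degree $0$ and $\xi_1,\dots,\xi_k$ of degree $1$. The $\xi_j$ generate an exterior algebra $\Lambda_k$. The $g_i$ satisfy the braid relations and $g_i^2=\kappa+\hbar g_i$, and generate a subalgebra $H_k$. Moreover,
\begin{gather}\label{eq rel}
g_i\xi_{i+1}=\xi_ig_i,\qquad g_i\xi_i=\xi_{i+1}g_i+\hbar(\xi_i-\xi_{i+1}),\\
\nonumber g_i\xi_j=\xi_jg_i\quad(j\ne i,i+1),\qquad dg_i=\xi_i-\xi_{i+1},\qquad d\xi_j=0.
\end{gather}
Thus $\RR_k$ is $R_k$ in the Hecke case. In the nil case it is $R_k^{\nil}$, and all generators have $q$-degree $-2$.

Let $\xi_D$ be the increasing product of the $\xi_j$, $j\in D$, and let $g_w$ be the product of the $g_i$ along a reduced word for $w$. Each of $\{g_w\xi_D\}$ and $\{\xi_Dg_w\}$ is a basis of $\RR_k$ \cite[Section 6]{CHT}. (These sets span over $\Z[\hbar]$ and are independent over its fraction field, so they are bases over any $\kk$.) We regard $\RR_k$ as a subalgebra of $\RR_{k+1}$ in the obvious way. From \eqref{eq rel} we get
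\begin{equation}\label{eq top}
g_i\xi_{\bk}=\xi_{\bk}(\hbar-g_i).
\end{equation}

\subsubsection{Polynomial operators}
Let $\Pol=\kk[x_1,\dots,x_k]$ with $\deg_qx_j=2$, let $\mathfrak m=(x_1,\dots,x_k)$, and let $\Sym=\kk[e_1,\dots,e_k]$ be the ring of symmetric polynomials. With $\partial_i=(x_i-x_{i+1})^{-1}(1-\sigma_i)$, we have
$$\NH_k=\oplus_w\Pol\,\partial_w=\End_{\Sym}(\Pol);$$
see \cite[Section 3]{La}. A hat denotes completion with respect to the $q$-degree. For instance $\wh\Pol=\kk[[x_1,\dots,x_k]]$ and $\wh\NH_k=\oplus_w\wh\Pol\,\partial_w$.

In the nil case put $\tau_i=\partial_i$. In the Hecke case let $\gamma(t)=1-t+2t^2-\cdots\in\Z[[t]]$ be the solution of $\gamma+t\gamma^2=1$, and put
$$\tau_i=(1+\hbar x_i)\partial_i+x_i\gamma(x_ix_{i+1})\sigma_i\in\wh\NH_k.$$

\begin{lemma}\label{lem tau}
The assignment $g_i\mapsto\tau_i$ defines a homomorphism $H_k\to\wh\NH_k$, $g_w\mapsto\tau_w$. We have $\tau_ix_j=x_j\tau_i$ for $j\neq i,i+1$, and
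\begin{equation}\label{eq taux}
x_i\tau_i-\tau_ix_{i+1}=\tau_ix_i-x_{i+1}\tau_i=1+\hbar x_i.
\end{equation}
Moreover $\tau_w\in u_w\partial_w+\sum_{v<w}\wh\Pol\,\partial_v$, where $u_w\in\wh\Pol$ has constant term $1$.
\end{lemma}

\begin{proof}
The nil case is standard. In the Hecke case, the relations with the $x_j$ follow from those for $\partial_i$ and $\sigma_i$. Substituting $\sigma_i=1-(x_i-x_{i+1})\partial_i$ gives the last assertion for $w=\sigma_i$, and the general case follows by multiplication.

To check the relations of $H_k$, invert the nonzerodivisors $x_i-x_j$. Then $\tau_i=A_{i,i+1}+B_{i,i+1}\sigma_i$, where
$$A_{ij}=\frac{1+\hbar x_i}{x_i-x_j},\qquad B_{ij}=x_i\gamma(x_ix_j)-A_{ij}.$$
We have $A_{ij}+A_{ji}=\hbar$ and $x_iA_{ji}+x_jA_{ij}=-1$. By the equation for $\gamma$, the second identity gives $B_{ij}B_{ji}=1+A_{ij}A_{ji}$. Hence
$$\tau_1^2=A_{12}^2+B_{12}B_{21}+(A_{12}+A_{21})B_{12}\sigma_1=1+\hbar\tau_1.$$
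Expanding, and using the same identities, we find
$$\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2=Z\cdot(A_{12}-A_{23}+B_{12}\sigma_1-B_{23}\sigma_2),$$
where $Z=A_{12}A_{23}-A_{13}(A_{23}-A_{21})$. Since
$$A_{23}-A_{21}=\frac{(1+\hbar x_2)(x_1-x_3)}{(x_1-x_2)(x_2-x_3)},$$
we have $Z=0$. The other indices are treated identically, and distant $\tau_i$ commute.
\end{proof}

\subsubsection{The action}
Let $K=\Lambda_k\otimes\Pol$ be the Koszul complex, with differential given by left multiplication by $\sum_j\xi_j\otimes x_j$. Let $\End(K)$ be its dga of $\Sym$-linear endomorphisms. An element is a matrix with entries in $\NH_k$ whose rows and columns are indexed by the subsets of $\bk$, and $\End(K)=\End(L_\E^{\otimes k})$. The identification
$$\Lambda_k\otimes\wh\Pol=\RR_k\otimes_{H_k}\wh\Pol$$
gives an algebra homomorphism $\rho:\RR_k\to\wh\End(K)$. Explicitly, if $r\xi_J=\sum c_{J',v}\,\xi_{J'}g_v$, then the entry of $\rho(r)$ in row $J'$ and column $J$ is $\sum_vc_{J',v}\tau_v$. In the nil case $\rho$ takes values in $\End(K)$ and is the map $\rho_k$ of \cite[Section 6.2]{CHT}.

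\begin{lemma}
The map $\rho$ is a homomorphism of dgas.
\end{lemma}

\begin{proof}
Put $\delta(r\otimes p)=dr\otimes p+(-1)^{\deg r}\sum_jr\xi_j\otimes x_jp$. This is well defined on $\RR_k\otimes_{H_k}\wh\Pol$ provided that
$$(\xi_i-\xi_{i+1})\otimes p+\textstyle\sum_jg_i\xi_j\otimes x_jp=\sum_j\xi_j\otimes x_j\tau_ip.$$
By \eqref{eq rel}, the coefficients of $\xi_i$ and $\xi_{i+1}$ in this equation are the two identities \eqref{eq taux}, and the other coefficients agree as well. The map $\delta$ satisfies the Leibniz rule for the action of $\RR_k$, and on $\Lambda_k\otimes\wh\Pol$ it is the Koszul differential.
\end{proof}

\subsection{Koszul duality}

Let $N=\NH_k/\mathfrak m\NH_k=\wh\NH_k/\mathfrak m\wh\NH_k$. This is a right $\NH_k$-module which is free over $\kk$ on the classes $\bar\partial_w$. Define
$$\eps:\wh\End(K)\to\oplus_{J\subset\bk}N$$
by taking row $\bk$ of a matrix and projecting its entries to $N$.

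\begin{lemma}\label{lem tri}
The element $\eps\rho(g_w\xi_D)$ lies in the summand $J=\bk\setminus D$. There it equals $\pm\bar\partial_w$ plus a linear combination of the $\bar\partial_v$ with $v<w$. In particular $\eps\rho$ is bijective.
\end{lemma}

\begin{proof}
The product $g_w\xi_D\xi_J$ vanishes if $D\cap J\neq\varnothing$. Otherwise it has degree $|D|+|J|$, so it contributes to row $\bk$ only if $J=\bk\setminus D$. In that case \eqref{eq top} shows that it equals $\xi_\bk(\pm g_w+\sum_{v<w}c_vg_v)$ with $c_v\in\kk$. Now apply the last assertion of Lemma \ref{lem tau}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm local}(1)]
Each column of $\End(K)$ is, up to shift, the Koszul complex $\Lambda_k\otimes\NH_k$ of the free left $\Pol$-module $\NH_k$. Its only cohomology is $N$, in row $\bk$. Filtering by columns, we see that $\eps$ is a quasi-isomorphism from $\End(K)$ to $\oplus_JN$, where the latter has the differential induced by right multiplication by the $x_j$. Since $\eps\rho$ is an isomorphism of complexes, $\rho$ is a quasi-isomorphism.
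\end{proof}

As observed in \cite{CHT}, $K$ is a finite free resolution of $\kk[-k]$ over $\Sym$. Therefore, over any $\kk$,
\begin{equation}\label{eq ext}
H(R_k^{\nil})\cong\Ext_{\Sym}(\kk,\kk)
\end{equation}
is an exterior algebra on generators of bidegrees $(1,-2i)$, $1\le i\le k$.

\subsection{Formality}\label{ssec formal}

Let $\bar g_i=g_i-\hbar$, so that $\bar g_ig_i=\kappa$. In terms of $h_k(u)=\sum_ih_{k,i}u^{i-1}$, the recursion \cite[Definition 6.1.8]{CHT} which defines the $h_{k,i}$ reads
$$h_1(u)=\xi_1,\qquad h_{k+1}(u)=(1-u\bar g_k)\,h_k(u)\,(1+ug_k).$$
Define elements of $\RR_k[[u]]$ by
$$G_i(u)=1+ug_i,\qquad U_k(u)=G_1(u)\cdots G_{k-1}(u),\qquad Y_k(u)=U_k(u)^{-1}\xi_1U_k(u).$$
Since $(1-u\bar g_i)G_i(u)=1+\hbar u-\kappa u^2$, we have
\begin{equation}\label{eq hY}
h_k(u)=(1+\hbar u-\kappa u^2)^{k-1}Y_k(u).
\end{equation}
Let $y_k\in\RR_k$ be the coefficient of $u^{k-1}$ in $Y_k(u)$. Then
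\begin{equation}\label{eq stable}
Y_k(u)\equiv y_1+y_2u+\dots+y_ku^{k-1}\pmod{u^k}.
\end{equation}
This follows by induction from $Y_{k+1}=G_k^{-1}Y_kG_k$, because $g_k$ commutes with $y_1,\dots,y_{k-1}\in\RR_{k-1}$. By \eqref{eq hY}, the elements $h_{k,1},\dots,h_{k,k}$ are obtained from $y_1,\dots,y_k$ by a unitriangular linear substitution. It therefore suffices to prove Theorem \ref{thm local}(2) for the $y_i$.

\begin{lemma}\label{lem anti}
We have $dy_i=0$, $y_i^2=0$ and $y_iy_j=-y_jy_i$ for all $i,j$.
\end{lemma}

\begin{proof}
We have $dG_i=u(\xi_iG_i-G_i\xi_{i+1})$. Telescoping gives $dU_k=u(\xi_1U_k-U_k\xi_k)$, that is, $U_k^{-1}dU_k=u(Y_k-\xi_k)$. Since $Y_k^2=0$, it follows that $dY_k=u(\xi_kY_k+Y_k\xi_k)$. Thus $dy_1=0$, and $dy_k=\xi_ky_{k-1}+y_{k-1}\xi_k=0$ for $k\ge2$. (This is also \cite[Lemma 6.1.9]{CHT}.)

Next we claim that $\xi_1$ anticommutes with $Y_2(z)$. Put $\omega=\xi_1g_1\xi_1=\xi_1\bar g_1\xi_1$. Then $\omega g_1=\xi_1g_1^2\xi_2=\kappa\xi_1\xi_2$ and $\bar g_1\omega=\bar g_1g_1\xi_2\xi_1=-\kappa\xi_1\xi_2$. Hence
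$$\xi_1h_2(z)+h_2(z)\xi_1=-z^2(\omega g_1+\bar g_1\omega)=0,$$
which proves the claim.

Let $z=(u-v)/(1+\hbar v)\in\kk[[u,v]]$, so that $u=z+v+\hbar zv$. Expanding both sides gives the Yang-Baxter equation
$$G_i(z)G_{i+1}(u)G_i(v)=G_{i+1}(v)G_i(u)G_{i+1}(z).$$
Fix $m\ge2$, and in $\RR_{m+1}[[u,v]]$ put
$$X(u,v)=\textstyle\prod_{i=1}^{m-1}G_{i+1}(u)G_i(v)=G_2(u)\cdots G_m(u)\,U_m(v),$$
with the factors ordered by increasing $i$. Repeated use of the Yang-Baxter equation gives $G_1(z)X(u,v)=X(v,u)G_m(z)$. Since $\xi_1$ commutes with $g_2,\dots,g_m$, we obtain
\begin{align*}
X(u,v)^{-1}\,\xi_1\,X(u,v)&=Y_m(v),\\
X(u,v)^{-1}\,Y_2(z)\,X(u,v)&=G_m(z)^{-1}Y_m(u)G_m(z).
\end{align*}
The two right-hand sides anticommute by the claim. By \eqref{eq stable}, the second is congruent to $Y_m(u)$ modulo $u^{m-1}$. Comparing coefficients gives $y_iy_j+y_jy_i=0$ for $i,j<m$, and $m$ is arbitrary.

In particular $2y_i^2=0$. Over $\Z[\hbar]$ in the Hecke case, and over $\Z$ in the nil case, $\RR_k$ is torsion-free, so $y_i^2=0$. The general case follows by base change.
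\end{proof}

\begin{proof}[Proof of Theorem \ref{thm local}(2)]
By Lemma \ref{lem anti} there is a map of dgas $\Lambda(y_1,\dots,y_k)\to\RR_k$. We show that it is a quasi-isomorphism.

Consider first the nil case, where $y_i$ has bidegree $(1,-2i)$. By \eqref{eq ext} the cohomology in this bidegree is free of rank one, and we must show that $[y_i]$ generates it. It suffices to find a linear form which kills coboundaries and takes the value $\pm1$ on $y_i$.

Choose $\zeta_j=\pm\xi_{\bk\setminus\{j\}}$ with $\xi_j\zeta_j=\xi_\bk$, and put
$$z_i=\textstyle\sum_j\zeta_j\otimes e_{i-1}(x_1,\dots,x_{j-1})\in K.$$
Then $dz_i=\xi_\bk\otimes e_i$. For $r$ of degree one, let $\lambda_i(r)$ be the constant term of $\rho(r)z_i\in\xi_\bk\otimes\Pol$. If $\deg r'=0$, then
$$\rho(dr')z_i=d(\rho(r')z_i)-e_i\,\rho(r')(\xi_\bk\otimes1)$$
has no constant term. So $\lambda_i$ kills coboundaries.

By \eqref{eq top}, $\lambda_i(g_w\xi_j)$ is $(-1)^{\ell(w)}$ times the constant term of $\partial_we_{i-1}(x_1,\dots,x_{j-1})$. This vanishes for $j<i$. For $j=i$ the polynomial is $x_1\cdots x_{i-1}$, and the constant term is $1$ if $w=\sigma_1\cdots\sigma_{i-1}$ and $0$ otherwise. As $y_i\in\RR_i$, it follows that $\pm\lambda_i(y_i)$ is the coefficient of $u^{i-1}g_1\cdots g_{i-1}\xi_i$ in
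$$Y_i(u)=(1-ug_{i-1})\cdots(1-ug_1)\,\xi_1\,(1+ug_1)\cdots(1+ug_{i-1}).$$
For $i=1$ this coefficient is $1$. For $i\geq 2$, the only terms with underlying permutation $\sigma_1\cdots\sigma_{i-1}$ are $\xi_1g_1\cdots g_{i-1}=g_1\cdots g_{i-1}\xi_i$ and $-g_1\xi_1g_2\cdots g_{i-1}=-g_1\cdots g_{i-1}\xi_1$. So the coefficient is again $1$.

In the Hecke case, filter $R_k$ by giving all generators weight one. This is a finite filtration by subcomplexes whose associated graded dga is $R_k^{\nil}$. The element $y_i$ has weight at most $i$, and its symbol is the element $y_i$ of $R_k^{\nil}$. Our map is thus a quasi-isomorphism on associated graded complexes, and hence a quasi-isomorphism.
\end{proof}

\section{The $A_n$-singularity}

\subsection{The dgas and bimodules}

Let $S=\{s_1<\dots<s_k\}\subset\{0,\dots,n\}$ and $T=\{t_1<\dots<t_k\}\subset\{1,\dots,n+1\}$. We write $s$ and $t$ for the corresponding sequences, and $\|S\|=\|s\|=\sum_is_i$.

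\begin{defn}\label{def ST}
Let $(S,T)\subset\RR_k$ be the span of the elements $g_w\xi_D$ such that
$$s_{w(i)}+\chi_D(i)\le t_i\quad\mbox{for all }i.$$
In the nil case we give $g_w\xi_D\in(S,T)$ the $q$-degree $-2(\ell(w)+|D|)+\|T\|-\|S\|$.
\end{defn}

Such an element is a diagram of nondecreasing strands joining $s_{w(i)}$ to $t_i$, with dots at the right ends of some strictly increasing strands. The sum of the $(S,T)$ over all $k$-element subsets $S,T\subset\bn$ is $R(n;k)$ in the Hecke case and $R(n;k)^{\nil}$ in the nil case. The differential and the products $(S,T)\otimes(T,T')\to(S,T')$ are those of $\RR_k$. This is the description of these dgas in the proof of \cite[Lemma 7.1.2]{CHT}. We write $\mathbf 1_S$ for the unit of $(S,S)$, and $P(S)=\mathbf 1_SR(n;k)^{\nil}=\oplus_T(S,T)$.

In the nil case, the bimodules of \cite[Section 7.2.3]{CHT} are
$$\ech=\bigoplus_{|S|=k,\,|T|=k+1}(\{0\}\cup S,T),\qquad\fch=\bigoplus_{|S|=k,\,|T|=k-1}(S,T\cup\{n+1\}),$$
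where $S,T\subset\bn$ and we have lowered all labels in $\ech$ by one. The left action on $\ech$ is through $r\mapsto1\otimes r$, and the right action on $\fch$ is through $r\mapsto r\otimes1$. Here the factor $1$ is an additional first or last strand. The other two actions are by multiplication. The same symbols denote the derived tensor products with these bimodules.

The following lemma moves dots from the right to the left.

\begin{lemma}\label{lem straight}
Let $s_1<\dots<s_k$ and $p_1\le\dots\le p_k$ be integers. Let $V(p)$ be the span of the $\xi_{E'}g_v$ with $s_{v(j)}+\chi_{E'}(v(j))\le p_j$ for all $j$. If $s_{w(j)}+\chi_E(j)\le p_j$ for all $j$, then $g_w\xi_E\in V(p)$.
\end{lemma}

\begin{proof}
We use induction on $\ell(w)$, for all $p$ simultaneously. The case $w=1$ is clear. Let $w=w'\sigma_i$ with $w(i)>w(i+1)$. Since $s_{w(i+1)}+1\le s_{w(i)}\le p_i$, the hypothesis survives if we lower $p_{i+1}$ to $p_i$, and this can only shrink $V(p)$. So assume $p_i=p_{i+1}$. Then $V(p)g_i\subset V(p)$, since $g_vg_i$ is a combination of $g_v$ and $g_{v\sigma_i}$.

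By \eqref{eq rel} we have $g_i\xi_E=\pm\xi_{\sigma_i(E)}g_i+c$. Here $c=0$ if $i\notin E$, and otherwise $c$ is a combination of monomials $\xi_{E''}$ such that $E''$ agrees with $E$ outside $\{i,i+1\}$. The pair $(w',\sigma_i(E))$ satisfies the hypothesis, so $g_{w'}\xi_{\sigma_i(E)}g_i\in V(p)$. If $i\in E$, then both $s_{w(i)}$ and $s_{w(i+1)}$ are at most $p_i-1$. So each pair $(w',E'')$ satisfies the hypothesis, and $g_{w'}c\in V(p)$.
\end{proof}

\subsection{Webster's algebra}

We recall from \cite[Section 4]{W1} the category $\Wt_k$ of diagrams with $n$ red strands labeled $1$ and $k$ black strands. An object is a sequence $a=(a_1\le\dots\le a_k)$ in $\{0,\dots,n\}$, where $a_i$ is the number of red strands to the left of the $i$th black strand. The polynomial representation realizes each space $\Wt_k(a,b)$ of morphisms from $a$ to $b$ inside $\NH_k$, with composition given by the product. The generators are:
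\begin{itemize}
\item the dots $x_i$, and the black crossings $\partial_i$ when $a_i=a_{i+1}$;
\item the crossing which lowers $a_i$ by one, represented by $1$;
\item the crossing which raises $a_i$ by one, represented by $x_i$.
\end{itemize}
The $q$-degree of a morphism from $a$ to $b$ is its degree in $\NH_k$ plus $\|a\|-\|b\|$.

For each $w\in S_k$ choose a diagram $\psi_w\in\Wt_k(a,b)$ without dots, in which no two strands cross twice and the $i$th black point of $a$ is joined to the $w(i)$th black point of $b$. Moving polynomials to the left gives
\begin{equation}\label{eq lead}
\psi_w\in m_w\partial_w+\sum_{v<w}\Pol\,\partial_v,\qquad m_w=\prod_ix_{w(i)}^{(b_{w(i)}-a_i)_+},
\end{equation}
where $(c)_+=\max(c,0)$. Webster's basis theorem says that for any such choices the $\psi_w$ form a basis of $\Wt_k(a,b)$ as a left $\Pol$-module. This holds over any $\kk$: the spanning argument takes place over $\Z$, while linear independence and faithfulness follow from \eqref{eq lead}. Filtering $\NH_k$ by $\ell(w)$, we therefore have
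\begin{equation}\label{eq gr}
\op{gr}\Wt_k(a,b)=\oplus_w\,m_w\Pol\,\partial_w.
\end{equation}
On the summand $w$ of $\op{gr}\NH_k$, right multiplication by $x_i$ equals left multiplication by $x_{w(i)}$.

Let $I(a,b)=\{w\mid b_{w(i)}\le a_i\mbox{ for all }i\}$. Since $a$ and $b$ are nondecreasing, exchanging the two values of an inversion preserves this condition. So $I(a,b)$ is closed downward in the Bruhat order. For $w\in I(a,b)$ we have $\psi_w=\partial_w$. Together with Lemma \ref{lem tau}, this gives
\begin{equation}\label{eq tauin}
\tau_w\in\wh\Pol\cdot\Wt_k(a,b)\quad\mbox{for }w\in I(a,b).
\end{equation}
The right-hand side is the completion of $\Wt_k(a,b)$.

A \emph{module} is a graded right module, i.e., a graded contravariant functor $a\mapsto M(a)$. We write $Q(b)=\Wt_k(-,b)$ for the representable projective modules. All Hom spaces are summed over the $q$-degrees.

\subsection{Cube resolutions}

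Let $S=\{s_1<\dots<s_k\}\subset\{0,\dots,n+1\}$. For $J\subset\bk$, let $s^J$ be the sequence with entries $s_i-1+\chi_J(i)$, where $-1$ is replaced by $0$ and $n+1$ by $n$. It is nondecreasing, so it is an object of $\Wt_k$. For $j\notin J$, the element $x_j$ is a morphism from $s^J$ to $s^{J\cup\{j\}}$, namely a red-black crossing or a dot.

\begin{defn}
Let $C(S)$ be the complex
$$C(S)=\oplus_{J\subset\bk}\ \xi_J\otimes Q(s^J)\{2(k-|J|)+\|s^J\|-\|s^\bk\|\},\qquad d=\textstyle\sum_j\xi_j\otimes x_j,$$
with the summand $J$ in cohomological degree $|J|$. Let $C_k$ be the sum of the $C(S)$ over the $k$-element subsets $S\subset\bn$.
\end{defn}

The shifts make $d$ homogeneous of $q$-degree zero. The complex $\Hom(C(T),C(S))$ is the subcomplex of $\End(K)$ consisting of the matrices whose $(J',J)$ entry lies in $\Wt_k(t^J,s^{J'})$. Its completion $\wh\Hom(C(T),C(S))$ is a subcomplex of $\wh\End(K)$.

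\begin{prop}\label{prop res}$\mbox{}$
\begin{enumerate}
\item Let $S\subset\{0,\dots,n\}$. The cohomology of $C(S)$ is a module $\Delta(S)$ in degree $k$. The projection $\NH_k\to N$ identifies $\Delta(S)(a)$ with the span of the $\bar\partial_w$, $w\in I(a,s)$.
\item If $T\subset\bn$ and $b_k=n$, then $\Hom(C(T),Q(b))$ is acyclic.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Filter $C(S)(a)$ by length. By \eqref{eq gr}, the associated graded complex is a direct sum over $w$. The summand $w$ is the tensor product over $\kk$, for $1\le i\le k$, of the complexes
$$x^{(s_{w(i)}-1-a_i)_+}\kk[x]\xra{\ x\ }x^{(s_{w(i)}-a_i)_+}\kk[x].$$
This map is an isomorphism if $s_{w(i)}>a_i$. Otherwise it is split injective over $\kk$, with cokernel $\kk$. Hence the cohomology of $C(S)(a)$ lies in degree $k$ and is free on the classes of $\psi_w=\partial_w$, $w\in I(a,s)$. The image of the last differential lies in $\mathfrak m\NH_k$, and the $\bar\partial_w$ are independent in $N$. This proves (1).

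(2) In the same way, the summand $w$ of the associated graded complex is a tensor product of the complexes
$$x^{(b_{w(i)}-t_i)_+}\kk[x]\xra{\ x\ }x^{(b_{w(i)}-t_i+1)_+}\kk[x].$$
For $i=w^{-1}(k)$ this map is an isomorphism, since $b_k=n\ge t_i$.
\end{proof}

\begin{thm}\label{thm key}
Let $S\subset\{0,\dots,n\}$ and $T\subset\{1,\dots,n+1\}$ have $k$ elements. Then $(S,T)=\rho^{-1}(\wh\Hom(C(T),C(S)))$. In the sequence
$$(S,T)\xra{\ \rho\ }\wh\Hom(C(T),C(S))\xra{\ \eps\ }\Hom(C(T),\Delta(S)[-k])$$
both maps are quasi-isomorphisms, and the composition is an isomorphism.

In the nil case the same holds without completion. The map $\rho$ then preserves the $q$-degree if $n+1\notin T$, and lowers it by one if $n+1\in T$.
\end{thm}

\begin{proof}
Let $r=g_w\xi_D$ be as in Definition \ref{def ST}, and let $J$ be disjoint from $D$. Apply Lemma \ref{lem straight} with $E=D\cup J$ and $p_j=t_j+\chi_J(j)$. It shows that $r\xi_J$ is a combination of elements $\xi_{J'}g_v$ with
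$$s_{v(j)}-1+\chi_{J'}(v(j))\le t_j-1+\chi_J(j)\quad\mbox{for all }j.$$
Truncation to $\{0,\dots,n\}$ preserves these inequalities, so $v\in I(t^J,s^{J'})$. By \eqref{eq tauin}, $\rho(r)$ lies in $\wh\Hom(C(T),C(S))$.

By Proposition \ref{prop res}(1), $\eps$ is given by composition with the augmentation $C(S)\to\Delta(S)[-k]$. The augmentation is a quasi-isomorphism at each object $t^J$. This remains true after completion, since completion is the product of the homogeneous components. Filtering by $J$ shows that $\eps$ is a quasi-isomorphism.

The target of $\eps$ is $\oplus_J\Delta(S)(t^J)$, and the summand $J$ has basis $\{\bar\partial_w\mid w\in I(t^J,s)\}$. Put $D=\bk\setminus J$. Since $s_k\le n$, we have $w\in I(t^J,s)$ if and only if $s_{w(i)}+\chi_D(i)\le t_i$ for all $i$. This is the condition of Definition \ref{def ST}. As $I(t^J,s)$ is closed downward, Lemma \ref{lem tri} shows that $\eps\rho$ maps $(S,T)$ bijectively onto the target.

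Now $\eps\rho$ is injective on all of $\RR_k$. So any $r$ with $\rho(r)\in\wh\Hom(C(T),C(S))$ lies in $(S,T)$. In particular $(S,T)$ is a subcomplex, $\eps\rho$ is an isomorphism of complexes, and $\rho$ is a quasi-isomorphism.

In the nil case the nonzero entries of $\rho(g_w\xi_D)$ are $\pm\partial_w$, so no completion is needed. Taking the shifts into account, each of them has $q$-degree $-2(\ell(w)+|D|)+\|t^\bk\|-\|s\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm hecke}]
The dga $\wh\End(C_k)$ is the same in the Hecke case and in the nil case. Theorem \ref{thm key} gives quasi-isomorphisms of dgas
$$R(n;k)\longrightarrow\wh\End(C_k)\longleftarrow R(n;k)^{\nil},$$
and both send $\mathbf 1_S$ to the projection onto $C(S)$.
\end{proof}

\subsection{The Ext algebra of the standard modules}

From now on $\kk$ is a field and we are in the nil case. Webster's algebra $\W_k$ is the quotient of $\Wt_k$ by the ideal generated by the objects with $a_1=0$. So a $\W_k$-module is a $\Wt_k$-module which vanishes on these objects.

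We use the following facts from \cite[Sections 4 and 5]{W1}. The algebra $\W_k$ is finite-dimensional and quasi-hereditary. Its standard modules are indexed by the $k$-element subsets $S\subset\bn$, and the one indexed by $S$ is the quotient of $Q(s)$ by the images of all maps from $Q(a)$ with $a<s$ in the componentwise order. Reflection of diagrams gives a duality $M^*(a)=M(a)^*$ on finite-dimensional modules over $\Wt_k$ and $\W_k$, and the costandard modules are the duals of the standard ones.

Since $I(a,s)$ is closed downward, Proposition \ref{prop res}(1) shows that $\Delta(S)(a)\neq0$ if and only if $a\ge s$. It also shows that $\Delta(S)(s)=\kk$. By construction $\Delta(S)$ is the quotient of $Q(s)$ by images of modules $Q(a)$ with $a<s$. Hence for $S\subset\bn$ our module $\Delta(S)$ is the standard module of $\W_k$.

\begin{lemma}\label{lem ff}
The functor from $D^b(\W_k)$ to the derived category of $\Wt_k$ is fully faithful.
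\end{lemma}

\begin{proof}
The standard modules generate $D^b(\W_k)$, and so do the costandard modules. Over $\W_k$, the space $\Ext^\bullet(\Delta(S),\Delta(T)^*)$ is zero for $S\neq T$, and is one-dimensional in degree zero for $S=T$. It suffices to prove the same over $\Wt_k$.

There it is computed from the resolution $C(S)$, by a complex with terms $\Delta(T)(s^J)^*$. These vanish unless $t\le s^J\le s$. The duality exchanges the roles of $S$ and $T$, so the Ext groups vanish unless $S=T$. If $S=T$, only the one-dimensional term $J=\bk$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}(1)]
By Theorem \ref{thm key}, $\rho:R(n;k)^{\nil}\to\End(C_k)$ is a quasi-isomorphism of $q$-graded dgas. The complex $C_k$ is a projective resolution of $\oplus_S\Delta(S)[-k]$ over $\Wt_k$. By Lemma \ref{lem ff}, $\End(C_k)$ is therefore quasi-isomorphic to $\op{REnd}_{\W_k}(\oplus_S\Delta(S))$.

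For a bounded complex $M$ of finite-dimensional $\W_k$-modules, define
$$\Phi_k(M)=\Hom(C_k,M[-k]).$$
This is a finite-dimensional right dg module over $R(n;k)^{\nil}$ by way of $\rho$, and $\Phi_k$ preserves quasi-isomorphisms. The map $\eps\rho$ is an isomorphism $P(S)\to\Phi_k(\Delta(S))$ of dg modules. By the first paragraph, $\Phi_k$ is fully faithful on the shifts of the $\Delta(S)$. These generate $D^b(\W_k)$, and the shifts of the $P(S)$ generate $\cnk$ \cite[Section 7.2.1]{CHT}. Hence $\Phi_k$ is an equivalence.
\end{proof}

\section{The categorical $\mathfrak{sl}_2$ action}

\subsection{Adding a strand}

Let $F_l$ and $F_r$ be the induction functors from $\Wt_k$-modules to $\Wt_{k+1}$-modules along $a\mapsto(0,a)$ and $a\mapsto(a,n)$, respectively. Each has an endomorphism $x$, the dot on the new strand. The right adjoint of $F_r$ is $\Res M=M(-,n)$, on which $x$ acts by the dot on the last strand. It takes $\W_{k+1}$-modules to $\W_k$-modules. For a $\W_k$-module $M$, the module $\Ind M$ is the largest quotient of $F_rM$ which is a $\W_{k+1}$-module. The functors $\Ind$ and $\Res$ are exact and give Webster's categorical action \cite[Section 4]{W1}.

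For an object $c$ of $\Wt_{k+1}$, let $c_{\hat\jmath}$ be obtained by deleting its $j$th entry. Let $\theta_j:c\to(c_{\hat\jmath},n)$ be the diagram which moves the $j$th black strand to the far right. We may choose every $\psi_w\in\Wt_{k+1}(c,(b,n))$ of the form $(\psi_v\otimes1)\theta_j$, with $j=w^{-1}(k+1)$. The basis theorem then gives
\begin{equation}\label{eq free}
\Wt_{k+1}(c,(b,n))=\oplus_j\,(\Wt_k(c_{\hat\jmath},b)\otimes\kk[x])\,\theta_j.
\end{equation}
Hence $F_rM(c)\cong\oplus_jM(c_{\hat\jmath})\otimes\kk[x]$. Moving strands to the far left instead gives the same formula for $F_lM(c)$, up to shifts. In particular $F_l$ and $F_r$ are exact.

\begin{prop}\label{prop KK}
For finite-dimensional $\W_k$-modules $M$ there is a natural exact sequence
$$0\to F_lM\{n-2k\}\to F_rM\to\Ind M\to0$$
whose maps commute with $x$.
\end{prop}

\begin{proof}
Take $c=(0,a)$. For $j\ne1$ the object $c_{\hat\jmath}$ begins with $0$, so $M(c_{\hat\jmath})=0$. Therefore
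\begin{equation}\label{eq only}
F_rM(0,a)=(M(a)\otimes\kk[x])\,\theta,
\end{equation}
where $\theta=\theta_1$ has $q$-degree $n-2k$.

Let $\mathcal Z=\oplus_{w(1)\ne k+1}\Pol\,\partial_w\subset\NH_{k+1}$. The set of these $w$ is closed downward. So $\mathcal Z$ is stable under left multiplication by $\NH_k\otimes\kk[x]$ and right multiplication by $\kk[x]\otimes\NH_k$. By \eqref{eq lead}, the intersection of $\mathcal Z$ with the space \eqref{eq free} is the sum of the summands with $j\neq1$, and $\theta\equiv x_{k+1}^n\partial_\bullet$ modulo $\mathcal Z$, where $\partial_\bullet=\partial_k\cdots\partial_1$.

The nilHecke relations give $\partial_\bullet\partial_{i+1}=\partial_i\partial_\bullet$ for $i<k$. Modulo $\mathcal Z$, they also give $\partial_\bullet x_{i+1}\equiv x_i\partial_\bullet$ for $i\le k$ and $\partial_\bullet x_1\equiv x_{k+1}\partial_\bullet$. Consequently, for every morphism $f$ of $\Wt_k$,
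$$\theta\,(1\otimes f)\equiv(f\otimes1)\,\theta\quad\mbox{and}\quad\theta\,x_1\equiv x_{k+1}\theta\pmod{\mathcal Z}.$$
The error terms lie in the summands with $j\ne1$, so they contribute nothing to \eqref{eq only}. By the first congruence, $m\mapsto m\otimes\theta$ is a module map $M\{n-2k\}\to F_rM(0,-)$. Let $\eta:F_lM\{n-2k\}\to F_rM$ be its adjoint. By the second congruence, $\eta$ commutes with $x$.

By \eqref{eq only}, the image of $\eta$ is the submodule generated by all the spaces $F_rM(0,a)$. So its cokernel is $\Ind M$. At each object $c$, the map $\eta$ is a map between free $\kk[x]$-modules of the same finite rank, and its cokernel is finite-dimensional. Hence it is injective.
\end{proof}

\subsection{Computation of the bimodules}

Given a functor $G$ with an endomorphism $x$ of $q$-degree $2$, write $G^x=(G\{2\}\xra{x}G)$, placed in degrees $0$ and $1$. We regard it as a dg functor on complexes, with the Koszul sign rule. For $S,T\subset\bn$, the definition of the cube complexes gives
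$$F_l^xC(S)=C(\{0\}\cup S),\qquad F_r^xC(T)=C(T\cup\{n+1\}).$$
Under these identifications $F_l^x(\rho(r))=\rho(1\otimes r)$ and $F_r^x(\rho(r))=\rho(r\otimes1)$.

\begin{proof}[Proof of Theorem \ref{thm main}(2)]
Let $M$ be a bounded complex of finite-dimensional $\W_k$-modules. By the identifications above there are natural maps of right dg modules
\begin{align*}
\Phi_k(M)\otimes\ech&\to\Hom(C_{k+1},F_l^x(M[-k])),&f\otimes r&\mapsto F_l^x(f)\circ\rho(r),\\
\Phi_k(M)\otimes\fch&\to\Hom(F_r^xC_{k-1},M[-k])\{1\},&f\otimes r&\mapsto f\circ\rho(r),
\end{align*}
where the tensor products are over $R(n;k)^{\nil}$. Both preserve the $q$-degree, by Theorem \ref{thm key}.

For $M=\Delta(S)$ we have $\Phi_k(M)\cong P(S)$, and $\mathbf 1_S$ corresponds to the augmentation of $C(S)$. The first map is then $\rho$ on $\oplus_T(\{0\}\cup S,T)$, followed by composition with $F_l^x$ of the augmentation. It is a quasi-isomorphism by Theorem \ref{thm key} and the exactness of $F_l$. The second map is $\eps\rho$ on $\oplus_T(S,T\cup\{n+1\})$, which is an isomorphism. Since the $\Delta(S)$ generate, the induced maps out of the derived tensor products are quasi-isomorphisms for all $M$. It remains to identify their targets.

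By Proposition \ref{prop res}(2), $\Hom(C_{k+1},F_rQ(a))$ is acyclic for every $a$. Using the resolutions $C(S)$ and the exactness of $F_r$, we conclude that $\Hom(C_{k+1},F_rM)$ is acyclic for $M=\Delta(S)$, and hence for all $M$. The same is then true of $\Hom(C_{k+1},F_r^xM)$. Proposition \ref{prop KK} gives a short exact sequence of complexes
$$0\to F_l^xM\{n-2k\}\to F_r^xM\to\Ind^xM\to0.$$
We obtain natural isomorphisms in the derived category
\begin{align*}
\ech(\Phi_k(M))&\cong\Hom(C_{k+1},(\Ind^xM)[-k-1])\{2k-n\}\\
&=\Phi_{k+1}(\Ind^xM\{2k-n\}).
\end{align*}
Finally $\Ind^x\{2k-n\}=(\E\{1\}\xra{x}\E\{-1\})$.

For $\fch$ we use the adjunction between $F_r$ and $\Res$, which is compatible with $x$. The terms of $F_r^x$ in degrees $1$ and $0$ give the terms $\Res$ and $\Res\{-2\}$ in degrees $-1$ and $0$. Hence
\begin{align*}
\fch(\Phi_k(M))&\cong\Hom\big(C_{k-1},(\Res M\xra{x}\Res M\{-2\})[1-k]\big)\{1\}\\
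&=\Phi_{k-1}\big(\F M\{1\}\xra{x}\F M\{-1\}\big).\qedhere
\end{align*}
\end{proof}

\subsection{The parabolic category $\OO$}\label{ssec parabolic}

Let $B$ be a $q$-graded dga or dg category. We define $B^\flat$ to have the same elements and differential, with bidegree $(i,j)$ moved to $(i+j,-j)$, and with product
$$r*r'=(-1)^{\deg_q(r)\deg(r')}rr'.$$
This product is associative and satisfies the Leibniz rule for the new grading.

Let $\kk=\C$, and let $\OO_{k,n-k}$ be an integral block of $\OO(\mathfrak{gl}_n)$ whose weights have stabilizer conjugate to $S_k\times S_{n-k}$. We use the following known results.
\begin{enumerate}
\item[(O1)] Graded $\W_k$-modules are equivalent to the Koszul graded version of $\OO_{k,n-k}$. Standard modules correspond to Verma modules, and $\E,\F$ correspond to the translation functors of \cite{BFK}. See \cite[Section 9]{W1} and \cite{W2}.
\item[(O2)] The derived twisting functor $\mathbb T$ for the longest element of $S_n$ is an autoequivalence of the bounded derived category, given by a derived tensor product with a bimodule. It commutes with translation functors and, with a suitably normalized grading, takes Verma modules to dual Verma modules. See \cite{AS,Ma}.
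\item[(O3)] Let $L$ be the sum of the simple modules of $\OO_{k,n-k}$. Then $\Ext^i(L,L)$ lies in $q$-degree $-i$, and $A^!=\Ext^\bullet(L,L)$ is the Koszul graded algebra of $\OO^{k,n-k}$. For a dual Verma module $\nabla$, the space $\Ext^i(L,\nabla)$ lies in $q$-degree $-i$, and the $A^!$-modules $\Ext^\bullet(L,\nabla)$ are the parabolic Verma modules. See \cite{BGS}.
\end{enumerate}

\begin{proof}[Proof of Corollary \ref{cor parabolic}]
Let $\mathcal D$ be the $q$-graded dg category of bounded complexes of finitely generated projective $\W_k$-modules. By (O1) and (O3), the endomorphism dga of $L$ in $\mathcal D^\flat$ has cohomology only in degree zero. It is thus quasi-isomorphic to $A^!$; the sign in the product $*$ is removed by rescaling $\Ext^i$ by $(-1)^{i(i-1)/2}$. Since $L$ generates and $A^!$ has finite global dimension, $\op{RHom}(L,-)$ is a quasi-equivalence from $\mathcal D^\flat$ to the dg derived category of finite-dimensional graded $A^!$-modules.

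Put $\Psi=\op{RHom}(L,\mathbb T(-))$. By (O2) and (O3), $\Psi$ takes the $\Delta(S)$ to the parabolic Verma modules, and by the definition of $\flat$ it takes $\{1\}$ to $[-1]\{-1\}$. Being a quasi-equivalence, it identifies $\op{REnd}(\oplus_S\Delta(S))^\flat$ with the derived endomorphism algebra of the parabolic Verma modules. The categorical action on the parabolic side is the one transported by $\Psi$. All the assertions now follow from Theorem \ref{thm main}, the required equivalence being $\Psi\circ\Phi_k^{-1}$.
\end{proof}

\begin{rmk}
By (O2) and the Koszul duality between translation and Zuckerman functors \cite{RH,MOS}, the functors underlying the transported action are, up to shifts, the derived Zuckerman functors by which $\mathfrak{sl}_2$ acts on $\oplus_k\OO^{k,n-k}$ in \cite{BFK}.
\end{rmk}

\end{document}
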